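# Hereditary convex ear decompositions of exponential structures and coset lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodroofe proved that the $d$-divisible partition lattice and the coset lattice of a relatively complemented group have convex ear decompositions. We prove the same for every rank selection of every interval of these lattices. We also prove this stronger statement for the $q$-analogue of the $d$-divisible partition lattice, for divisible vector partitions, and for colored graphs. Finally, we show that rank selection does not preserve convex ear decompositions in general, which answers a question of Woodroofe.

## 1. Introduction

All posets, complexes and groups are finite. A *convex ear decomposition* (ced) of a pure $(r-1)$-dimensional complex $\Delta$ is a sequence of subcomplexes $\Delta_1,\Delta_2,\dots$ with union $\Delta$ such that:

- $\Delta_1$ is isomorphic to the boundary of a simplicial $r$-polytope;
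- each later $\Delta_j$ is an $(r-1)$-ball isomorphic to a subcomplex of such a boundary, and $\Delta_j\cap\bigcup_{i<j}\Delta_i=\partial\Delta_j$.

The notion is due to Chari [Ch]. A bounded poset has a ced if the order complex of its proper part does. We call a bounded graded poset *hereditarily ear decomposable* if every rank-selected subposet of every interval has a ced.

### Previous results

Woodroofe [Wo] constructed ceds for the $d$-divisible partition lattice. (Swartz [Sw] credits the case $d\ge3$ to Schweig.) Woodroofe also proved that the coset lattice of $G$ has a ced exactly when $G$ is *relatively complemented*, meaning that every interval of its subgroup lattice is complemented. He further showed that products preserve ceds. He asked whether his techniques extend to other exponential structures in the sense of Stanley [St], and whether rank selection always preserves ceds.

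Ceds are also known for geometric lattices [NS], finite buildings [Sw], augmented Bergman complexes [AF], and nested set complexes of matroids [CFL]. Schweig [S1, S2] treated rank selections of geometric lattices, of supersolvable lattices with nowhere-zero Möbius function, and of face posets of shellable complexes below the top rank. His method requires the poset to be a suitable union of Boolean lattices.

For the other classical exponential structures, the best results of this kind that I know are shellability theorems. Sagan [Sa] treated vector partitions and colored graphs, and Welker [We] treated direct sum decompositions.

On the negative side, Zheng [Zh] found a balanced 3-sphere with a rank-selected subcomplex that has no ear decomposition. That sphere is not polytopal [Pf], so it has no ced and does not settle Woodroofe's question.

### New results

**Theorem A.** *Each of the following posets, with a least element adjoined, is hereditarily ear decomposable.*

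**(a)** *Let $d_1,\dots,d_s\ge1$ with $\sum d_\nu\ge2$, and let $X=X_1\sqcup\dots\sqcup X_s$ with $|X_\nu|=md_\nu$. Take the partitions of $X$ in which every block $B$ satisfies $(|B\cap X_\nu|)_\nu=k(d_\nu)_\nu$ for some integer $k$, ordered by refinement.*

**(b)** *For $d\ge1$ and any prime power $q$, take the unordered direct sum decompositions of $\mathbb F_q^{md}$ into nonzero subspaces of dimension divisible by $d$, ordered by refinement.*

**(c)** *For $q\ge2$, take the pairs $(\pi,u)$, where $\pi$ is a partition of $[m]$ and $u$ assigns an element of $\mathbb Z/q$ to each pair of points in different blocks. Put $(\pi,u)\le(\pi',u')$ if $\pi$ refines $\pi'$ and $u'$ is the restriction of $u$.*

**(d)** *Take the cosets of all subgroups of a relatively complemented group, ordered by inclusion.*

The case $s=1$ of (a) is the $d$-divisible partition lattice. Woodroofe's two existence theorems for ceds are this case and (d), for the whole poset with all ranks selected.

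The case $d_1=\dots=d_s=1$ of (a) gives vector partitions, and the case $q=2$ of (c) gives colored graphs. For (a) with $s\ge2$, and for (b) and (c), even the ced of the whole poset is new as far as I know. We construct ceds, and do not claim that they are EL-ceds in the technical sense of [Wo].

By [Ch, Sw], all the resulting complexes are doubly Cohen–Macaulay, have top-heavy $h$-vectors, and have $g$-vectors that are $M$-vectors.

The passage to rank selections is not automatic.

**Theorem B.** *There is a bounded graded poset of rank 5 that has a ced, while the subposet obtained by deleting its coatoms has none. No poset of smaller rank has a ced and a rank selection without one.*

Several ideas below are borrowed. Shelling an ear in reverse comes from [NS], and signed labels come from Wachs [Wa] and [Wo]. The proof of Theorem 2.4 extends Schweig's treatment of Boolean lattices [S1]. The ears in Section 6 are essentially Woodroofe's, and the obstruction in Section 7 is of the kind used by Zheng.

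We use two standard facts. Stellar subdivisions, and hence barycentric subdivisions, preserve polytopality [ES]. A shellable, full-dimensional, pure proper subcomplex of a sphere is a ball [DK].

## 2. Monotone ear decompositions

A *colored complex* is a pure complex whose vertices are colored by a set $I$ so that every facet has exactly one vertex of each color. Write $\operatorname{col}\tau$ for the set of colors of a face $\tau$. Order complexes are colored by rank. The empty set is a face, and $\{\emptyset\}$ counts as the boundary of a point.

Let $\Sigma$ be a colored complex isomorphic to the boundary of a simplicial polytope. For a facet $F$ and a color $i$, the *flip* $F^i$ is the other facet that agrees with $F$ outside color $i$.

Give the vertices real weights $\omega$, and let the weight of a face be the sum of the weights of its vertices. Assume that always $\omega(F^i)\ne\omega(F)$. If $\omega(F^i)>\omega(F)$, call $i$ an *ascent* of $F$ and the flip an *up-flip*. Otherwise call $i$ a *descent*. We call $\Sigma$ a *weighted sphere* if:

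**(W)** Every face $\tau$ lies in exactly one facet $\tau^-$ whose descents all belong to $\operatorname{col}\tau$.

Any lightest facet containing $\tau$ has this property, so only uniqueness needs checking. Under (W), every facet containing $\tau$ is reached from $\tau^-$ by up-flips that fix $\tau$. Links in weighted spheres are weighted spheres.

An *upper set* is a nonempty set $U$ of facets that is closed under up-flips. It generates a subcomplex $\langle U\rangle$. Call a face $\tau$ *interior* to $U$ if $\tau^-\in U$. Equivalently, all facets containing $\tau$ lie in $U$.

**Lemma 2.1.** *In a weighted sphere the following hold.*

1. *Every face $\tau$ lies in exactly one facet whose ascents all belong to $\operatorname{col}\tau$.*
2. *If $i\neq j$ are ascents of $F$, then $j$ is an ascent of $F^i$.*
3. *If an upper set $U$ omits some facet, then $\langle U\rangle$ is a ball, and its boundary consists of its non-interior faces.*

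*Proof.* (1) Passing to the link, assume $\tau=\emptyset$. List the facets by increasing weight. By (W), a face of $F$ lies in no earlier facet exactly when its colors include all descents of $F$. So the list is a shelling. The number of facets without ascents is then the top reduced Betti number, which is 1.

(2) The facets that agree with $F$ outside the colors $i,j$ form a cycle. On this cycle the weight has exactly one local minimum, namely $F$, and exactly one local maximum. If $j$ were a descent of $F^i$, then $F^i$ would be that maximum. The path from $F$ to $F^i$ that starts with $F^j$ would then consist of up-flips. So the vertex of color $j$ in $F^i$ would be strictly heavier than that in $F$. But these are the same vertex.

(3) List $U$ by decreasing weight. By (1) and closure under up-flips, a face of $F\in U$ lies in no earlier member exactly when its colors include all ascents of $F$. Thus $\langle U\rangle$ is shellable, and hence a ball. Its boundary consists of those of its faces that also lie in a facet outside $U$. ∎

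Part (2) is a form of the H-shelling condition of Edelman and Reiner [ER].

Now let $\Delta$ be a colored complex. Suppose that for each $e$ in a finite linearly ordered index set we have an upper set $U_e$ in a weighted sphere $\Sigma_e$ with the same colors, and an injective color-preserving simplicial map $\varphi_e:\langle U_e\rangle\to\Delta$. If the images form a ced, we call it a *monotone ced*.

**Lemma 2.2.** *The images form a ced if and only if:*

- **(E1)** *each face $\rho$ of $\Delta$ is the image of an interior face for exactly one index $e(\rho)$;*
- **(E2)** *$e(\rho)\le e$ whenever $\rho$ lies in the image of $\varphi_e$.*

*Proof.* The conditions say that the images cover $\Delta$, and that the faces of each image lying in no earlier image are exactly its interior faces. The empty face is interior to $U_e$ exactly when $\langle U_e\rangle=\Sigma_e$. Now apply Lemma 2.1(3). ∎

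**Lemma 2.3.** *Suppose the maps $\varphi_e$ give a bijection from $\bigsqcup_e U_e$ to the facets of $\Delta$. Each facet $F$ of $\Delta$ then inherits an index $e(F)$ and a descent set. Suppose that every face $\rho$ lies in exactly one facet $\rho^-$ with all descents in $\operatorname{col}\rho$, and that $e(\rho^-)\le e(F)$ for all facets $F\supseteq\rho$. Then the images form a monotone ced.*

*Proof.* If $\rho=\varphi_e(\tau)$ with $\tau$ interior, then $\varphi_e(\tau^-)=\rho^-$, so $e=e(\rho^-)$. Conversely, for $e=e(\rho^-)$, the preimage of $\rho$ is interior. This gives (E1), and the inequality gives (E2). ∎

**Theorem 2.4.** *If $\Delta$ has a monotone ced, then so does every link in $\Delta$, and so does $\Delta_S=\{\rho\in\Delta:\operatorname{col}\rho\subseteq S\}$ for every $S\subseteq I$.*

*Proof.* For the link of $\rho$, keep the indices $e$ for which $\rho=\varphi_e(\sigma)$ for some $\sigma$. Use the upper set $\{F\setminus\sigma:\sigma\subseteq F\in U_e\}$ in the link of $\sigma$. A face $\tau$ is interior to it exactly when $\tau\cup\sigma$ is interior to $U_e$. So (E1) and (E2) are inherited.

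For $\Delta_S$, let $\sigma$ run over the faces of $\Sigma_e$ with color set $I\setminus S$, and put
$$U_{e,\sigma}=\{F\setminus\sigma:\ \sigma\subseteq F\in U_e,\ \text{all descents of }F\text{ lie in }S\}.$$
Discard the empty sets. By Lemma 2.1(2), each remaining $U_{e,\sigma}$ is an upper set in the link of $\sigma$. Map it to $\Delta_S$ by $\varphi_e$. Order the pairs $(e,\sigma)$ first by $e$ and then by $\omega(\sigma)$, breaking ties arbitrarily.

A face $\tau$ is interior to $U_{e,\sigma}$ exactly when $(\tau\cup\sigma)^-$ lies in $U_e$ and has all its descents in $S$. In that case its descents lie in $\operatorname{col}\tau$, so it equals $\tau^-$. Hence $\tau$ is interior to $U_{e,\sigma}$ exactly when $\tau$ is interior to $U_e$ and $\sigma$ is the part $\sigma(\tau)$ of $\tau^-$ with colors in $I\setminus S$. This proves (E1).

For (E2), let $\tau\subseteq F\setminus\sigma\in U_{e,\sigma}$. If $\tau$ is not interior to $U_e$, then $e(\varphi_e\tau)<e$ and we are done. Otherwise the new index of $\varphi_e\tau$ is $(e,\sigma(\tau))$. The facet $F$ is reached from $\tau^-$ by up-flips, each of which replaces a vertex by a heavier one of the same color. So either $\sigma(\tau)=\sigma$ or $\omega(\sigma(\tau))<\omega(\sigma)$. ∎

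The order complex of an open interval is a link. **It therefore suffices to find one monotone ced for each poset in Theorem A.** We assume $m\ge2$ and $G\neq1$, since the other cases are trivial.

## 3. Two kinds of weighted sphere

Both kinds are barycentric subdivisions of the boundary of a polytope $Q$. The facets are the complete flags of $Q$, and a $k$-dimensional face of $Q$ has color $k+1$.

### Cubes

Let $T$ be an $r$-element set. Choose distinct numbers $\lambda_0(t)>0>\lambda_1(t)$ for $t\in T$. A flag of $[0,1]^T$ is given by a vertex $\varepsilon$ and the order $t_1,\dots,t_r$ in which the coordinates become free. Its *labels* are $\ell_0=0$ and $\ell_k=\lambda_{\varepsilon_{t_k}}(t_k)$.

Give a face the weight $-\sum\lambda_{\varepsilon_t}(t)$, summed over its fixed coordinates. The flip of color 1 changes $\varepsilon_{t_1}$. The flip of color $k\geq2$ exchanges $t_{k-1}$ and $t_k$. In both cases,
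$$k\text{ is an ascent}\iff \ell_{k-1}<\ell_k .$$

To extend a chain without descents at the missing colors, we must set to 0 all coordinates that are free in its smallest face (all coordinates, if the chain is empty). We must then fill each gap in increasing order of labels. So (W) holds.

### Products of permutohedra

Let $L_1,\dots,L_c$ be disjoint nonempty sets of integers, called *letters*, and let $Q$ be the product of their permutohedra. A nonempty face of $Q$ is an ordered partition of $L_1$, followed by one of $L_2$, and so on.

A *bar* separates two consecutive blocks $S\,|\,S'$ within the same $L_a$. Its *position* is the number of letters to its left. The faces covering $x$ are the faces $x+g$ obtained by removing one bar $g$.

The *value* of the bar $S\,|\,S'$ is $\max S$ if $\max S>\min S'$, and $-\infty$ otherwise. Say that $g$ *beats* $g'$ at $x$ if $g$ has the larger value, or if both values are $-\infty$ and $g$ is further left. This totally orders the bars of $x$.

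**Lemma 3.1.** *There is a weight satisfying (W) such that:*

1. *the lighter end of an edge of $Q$ has the two exchanged letters in increasing order;*
2. *$x+g$ is lighter than $x+g'$ exactly when $g$ beats $g'$ at $x$.*

*Proof.* Let $v(x)$ be the word obtained by sorting each block of $x$ increasingly. Let a word $v$ precede a word $v'$ if the largest letter whose positions differ is further right in $v$. Choose weights that compare faces first by $v(x)$, and then by the sum of the positions of the removed bars.

Property (1) is immediate. Removing a bar of value $-\infty$ leaves $v(x)$ unchanged. Removing a bar of finite value $a$ moves the letter $a$ to the right and fixes all larger letters. This gives (2).

For (W), take nonempty faces $x<z$. Let $\Gamma$ be the set of bars of $x$ that are absent from $z$. Let $g\in\Gamma$ beat the other members at $x$, and let $\mu$ be its value. We claim that $g$ beats the remaining members of $\Gamma$ at every $y\in[x,z]$ where $g$ is still present.

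Suppose a member of $\Gamma$ has finite value $a$ at $y$. Then in $x$ the letter $a$ lies in an earlier block than some smaller letter, and all bars between the two belong to $\Gamma$. Some of these bars has finite value at $x$, and the first such bar has value at least $a$. So $a\le\mu$. Also, the value of $g$ cannot decrease when other bars are removed, and distinct bars have distinct finite values. The claim follows.

Consider a maximal chain of $[x,z]$ with no descent strictly between $x$ and $z$. It must remove $g$ first, since otherwise $g$ beats the bar removed just before it. By induction the chain is unique.

Finally, consider a descent-free maximal chain from the empty face to $z$, where $\dim z\ge1$. By (1), the first bar removed has value $-\infty$. As just shown, it beats all other bars that are to be removed. So they all have value $-\infty$, and the vertex of the chain is $v(z)$. This chain is therefore unique too. ∎

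## 4. Proof of Theorem A(a)

Take $X$ to be a set of positive integers with $X_1<\dots<X_s$ elementwise. A *cell* is a set $A$ with $|A\cap X_\nu|=d_\nu$ for all $\nu$. Its *foot* is $f=\min A$, and its *body* is $b=A\setminus\{f\}$. Bodies are nonempty because $\sum d_\nu\ge2$.

For bodies, write $b\ll b'$ if $b\cap X_\nu<b'\cap X_\nu$ elementwise for every $\nu$. This implies $\min b<\min b'$ and $\max b<\max b'$.

A disjoint union of $k$ cells has a unique *standard splitting* into cells $A_1,\dots,A_k$ with
$$b_1\ll\dots\ll b_k,\qquad f_1>\dots>f_k.$$
Indeed, these conditions say that the feet are the $k$ smallest elements, and that the bodies cut the remaining elements of each $X_\nu$ into consecutive pieces.

### The indices

A *lineup* is a sequence $(A_1,\dots,A_m)$ of cells partitioning $X$, with $\max X\in A_m$. A position $i\in[m-1]$ is *free* if $b_i\ll b_{i+1}$. Cutting at the non-free positions divides the lineup into *runs*.

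The *type* of a lineup consists of the sequence $(b_1,\dots,b_m)$ and the set of feet in each run. Types will index the ears. Order them so that a lexicographically larger key
$$\Big(\max b_m,\ \textstyle\sum b_m,\ \max b_{m-1},\ \sum b_{m-1},\ \dots\Big)$$
comes earlier, breaking ties arbitrarily. Here $\sum b$ is the sum of the elements of $b$.

Let $\rho$ be a chain in the proper part, and write $\rho\cup\{\hat1\}$ as $x_1<\dots<x_l=\hat1$. A lineup *carries* $\rho$ if every block of every $x_j$ is a union of consecutive cells.

The *canonical lineup* of $\rho$ is built from the top down. Within each block of $x_j$, arrange the blocks of $x_{j-1}$ by increasing maximum. Then split each block of $x_1$ in the standard way. Every block then has its maximum in its last cell. Let $e(\rho)$ be the type of this lineup.

**Lemma 4.1.** *If a lineup $A'$ of type $e$ carries $\rho$, then $e(\rho)\le e$.*

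*Proof.* Let $A$ be the canonical lineup. Suppose first that $A$ and $A'$ have the same sequence of bodies. Then each block of $x_1$ occupies the same places in both, has the same feet, and lies in one run. So the types agree.

Otherwise, let $i$ be largest with $b_i\ne b_i'$. A body determines the blocks containing its cell. So the cells numbered $i+1,\dots,m$ lie in the same blocks in both lineups. Call a block of any $x_j$ *unfinished* if it contains one of the first $i$ cells. By counting cells, this means the same for $A$ and $A'$.

Let $B$ be the smallest unfinished block containing cell $i+1$, or put $B=X$ if $i=m$. Both $A_i$ and $A_i'$ lie in $B$.

Suppose $B$ is a block of $x_1$. Then $b_i$ takes the largest elements of each $X_\nu$ from $B\setminus(b_{i+1}\cup\dots\cup b_m)$. So $\max b_i\ge\max b_i'$ and $\sum b_i>\sum b_i'$.

Suppose it is not. The union $B'$ of the unfinished blocks of $x_1$ inside $B$ contains $A_i$ and $A_i'$. By construction, $\max B'\in b_i$. So either $\max b_i>\max b_i'$, or both cells lie in the block of $x_1$ containing $\max B'$. In the latter case $b_i$ is the last body in the standard splitting of that block, so $\sum b_i>\sum b_i'$.

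In all cases $A$ has the larger key. ∎

### The ears

Fix a type $e$, and put $\mu_i=\max b_i$. For $i\in[m-1]$, let $p(i)$ be the largest $j<i$ with $\mu_j>\mu_i$, if there is one. Then $\mu_{p(i)}>\mu_{p(i)+1}$, so position $p(i)$ is not free.

Let $Q_e$ be the product of permutohedra with the following letter sets:

- for each run, the negatives of its feet;
- for each non-free position $j$, the auxiliary pair $\{2(m-j)-1,\ 2(m-j)\}$.

The bars of a vertex correspond to the positions $1,\dots,m-1$, and we name them accordingly. A vertex assigns feet $f_1,\dots,f_m$ to the bodies. Call it *admissible* if $f_i<\min b_i$ for all $i$ and every auxiliary pair is in decreasing order. An admissible vertex gives a lineup $A_i=b_i\cup\{f_i\}$ of type $e$.

Let $U_e$ consist of the flags that start at an admissible vertex and remove bar $i$ before bar $p(i)$, whenever $p(i)$ is defined. It is nonempty, since bars can be removed in decreasing order.

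*The set $U_e$ is an upper set.* An up-flip of color 1 exchanges feet $f_i>f_{i+1}$ at a free position. It preserves admissibility, because
$$f_{i+1}<f_i<\min b_i<\min b_{i+1}.$$
Any other up-flip exchanges two consecutive removals, the first of which beats the second. Bar $i$ never beats bar $p(i)$, since $p(i)$ has value $2(m-p(i))$ and $i$ has value at most $2(m-i)$. So the order constraints are preserved.

*The map.* Let $y$ be a face of $Q_e$ containing an admissible vertex. Take the lineup of that vertex, and merge $A_i$ with $A_{i+1}$ for each bar $i$ absent from $y$. The resulting partition $\varphi_e(y)$ does not depend on the admissible vertex chosen. It also determines $y$: the bodies show which bars are absent, and the partition shows how the feet of each run are distributed. So $\varphi_e$ is an injective color-preserving simplicial map on $\langle U_e\rangle$.

*Condition (E1).* Let $y_1<\dots<y_l=Q_e$ be faces containing a common admissible vertex, with corresponding partitions $x_1<\dots<x_l$. Put $\tau=\{y_1,\dots,y_{l-1}\}$ and $\rho=\{x_1,\dots,x_{l-1}\}$. Let $\operatorname{lev}(i)$ be the least $j$ such that bar $i$ is absent from $y_j$. All flags through $\tau$ lie in $U_e$ exactly when:

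- (α) every vertex of $y_1$ is admissible;
- (β) $\operatorname{lev}(i)<\operatorname{lev}(p(i))$ whenever $p(i)$ is defined.

Condition (α) says that within each block of $x_1$, all positions are free and all feet are smaller than all body elements. Equivalently, some admissible vertex of $y_1$ gives a lineup $A$ that splits each block of $x_1$ in the standard way. Assume this, and let $x_0$ be the partition into the cells of $A$. We show that (β) holds exactly when $A$ is canonical for $\rho$.

Suppose $A$ is canonical, and let $k=p(i)$. Let $j$ be least such that $A_k$ and $A_i$ lie in one block of $x_j$. Let $C\supseteq A_k$ and $C'\supseteq A_i$ be their blocks in $x_{j-1}$. The last cell of $C$ has index in $[k,i)$ and maximum greater than $\mu_i$, so it is $A_k$. Hence $\operatorname{lev}(k)=j$. Since $\max C'>\max C>\mu_i$, the cell $A_i$ is not last in $C'$. Hence $\operatorname{lev}(i)<j$.

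Conversely, assume (β). Then $\mu_i$ exceeds the maxima of all earlier cells in the block of $x_{\operatorname{lev}(i)}$ containing $A_i$. Otherwise position $p(i)$ would be inside that block, giving $\operatorname{lev}(p(i))\le\operatorname{lev}(i)$. Also $\mu_m=\max X$. So the last cell of each block of $x_{j-1}$ has a larger maximum than all earlier cells in the enclosing block of $x_j$. Thus $A$ is canonical.

It follows that $\rho$ is the image of a face interior to $U_e$ exactly when its canonical lineup has type $e$. This is (E1), and Lemma 4.1 gives (E2). ∎

## 5. Proof of Theorem A(b) and A(c)

### Coordinates on the atoms

Let $V=\mathbb F_q^{md}$, and fix a complete flag $(V_p)$ in $V$. The *height* of a vector is the least $p$ such that it lies in $V_p$. Let $\operatorname{top}Y$ be the greatest height in a subspace $Y$. Write $Y<Z$ if every nonzero vector of $Z$ has height greater than $\operatorname{top}Y$.

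Call the atoms of the poset *frames*. For a frame $a$, put $h(a)=\sum_{Y\in a}\operatorname{top}Y$.

Let $W$ have dimension $kd$, and let $W_j$ be the subspace of dimension $jd$ among the $W\cap V_p$. A decomposition of $W$ into $d$-dimensional subspaces satisfies $Y_1<\dots<Y_k$ exactly when $Y_1\oplus\dots\oplus Y_j=W_j$ for all $j$. Call such a decomposition *sorted*. Sorted decompositions exist, and any two differ by a block unitriangular change of basis.

Suppose two summands $Y,Z$ of a frame are incomparable, and put $W=Y\oplus Z$. Neither equals $W_1$, which is the unique $d$-dimensional subspace of $W$ with least top. In every decomposition of $W$, some summand has the same top as $W$. Therefore:

**(5.1)** Replacing two incomparable summands by a sorted decomposition of their sum strictly decreases $h$.

Consider the following move on frames: for summands $Y<Z$, replace $Z$ by another complement of $Y$ in $Y\oplus Z$. These moves are reversible, and they divide the frames into *classes*.

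In each class fix a base frame $Y_1,\dots,Y_m$, numbered along a linear extension of $<$. Write $i\prec j$ if $Y_i<Y_j$. Choose bases, so that each $Y_i$ is an $md\times d$ matrix. Let $R$ be the ring of $d\times d$ matrices over $\mathbb F_q$. Let $N$ be the group of $m\times m$ matrices $u$ over $R$ with $u_{ii}=1$, and with $u_{ij}=0$ for $i\neq j$ unless $i\prec j$.

Let $a(u)$ be the frame whose $j$th summand is the column space of $Y_j(u)=\sum_iY_iu_{ij}$. The vectors $Y_j(u)z$ and $Y_jz$ have the same height for every $z$. So $h$ and $\prec$ do not depend on $u$.

Write $E_{ij}$ for the matrix units. The moves above are the right multiplications by $1+CE_{ij}$ with $i\prec j$ and $C\in R$. These matrices generate $N$, so the class is $\{a(u):u\in N\}$.

For a partition $\pi$ of $[m]$, let $x(u,\pi)$ be obtained from $a(u)$ by merging summands according to $\pi$. Within one class:

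**(5.2)** $x(u,\pi)=x(u',\pi')$ if and only if $\pi=\pi'$ and $u^{-1}u'$ is block diagonal with respect to $\pi$.

Indeed, the span of the $Y_j(u)$ for $j\in S$ determines $S$: it is the set of indices of last nonzero components of its vectors in the base frame. The rest follows from $Y_j(u')=\sum_iY_i(u)(u^{-1}u')_{ij}$.

### Labels

An *edge* is a pair $ij$ with $1\le i<j\le m$. Put $\kappa(ij)=\binom{j-1}2+i$ and $M=\binom m2$. Thus $\kappa$ orders edges first by $j$ and then by $i$.

Call $ij$ *clean* at $u$ if $i\prec j$ and $u_{ij}=0$, and *dirty* otherwise. At $u$, a clean edge $t$ has label $\lambda_0(t)=\kappa(t)$, and a dirty edge has label $\lambda_1(t)=\kappa(t)-M-1$.

**Lemma 5.1.** *Each $x\ne\hat0$ can be written in exactly one way, over all classes, as $x(u,\pi)$ with all edges inside blocks of $\pi$ clean.*

*Proof.* Such a frame must give a sorted decomposition of every summand of $x$. Let $a(u)$ be one frame that does so, with $x=x(u,\pi)$. Each block $S$ of $\pi$ is then a $\prec$-chain. The other such frames are the $a(ug)$ with $g\in N$ block diagonal. All edges inside $S$ are clean at $ug$ exactly when the submatrices satisfy $u_{SS}g_{SS}=1$. These equations have a unique solution $g$. ∎

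A maximal chain $F$ consists of a frame $a(u)$ and a maximal chain of the partition lattice $\Pi_m$. Let $t_k$ be the edge of least label joining the two blocks merged at step $k$, and let $\ell_k$ be its label. Put $\ell_0=0$. Call $k$ a descent of $F$ if $\ell_{k-1}>\ell_k$.

For fixed $u$, this is the standard minimal labeling of the geometric lattice $\Pi_m$ [Bj]. So each interval $[\pi,\pi']$ has a unique increasing maximal chain. Its first edge has the least label among the edges that lie inside a block of $\pi'$ but not inside a block of $\pi$.

Every chain $\rho$ lies in a unique maximal chain $\rho^-$ with all descents in $\operatorname{col}\rho$. To see this, let $x$ be the least element of $\rho\cup\{\hat1\}$. Once a frame $a\le x$ is chosen, all gaps above it must be filled increasingly. If $x$ is not a frame, we also need $\ell_1>0$. By Lemma 5.1, exactly one frame achieves this.

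The edges $t_1,\dots,t_{m-1}$ of $F$ form a spanning tree $T$. Let $J\subseteq T$ be the set of its clean edges, and put
$$E_J=\sum_{t\in J}E_t,\qquad u^*=u(1+E_J).$$

**Lemma 5.2.**

1. *Let $t_1=ij$ with $i\prec j$. Replacing $u$ by $u(1+CE_{ij})$ changes only the frame of $F$. It preserves all the $t_k$ and the labels $\ell_2,\dots,\ell_{m-1}$.*
2. *$E_{t_1}E_t=0$ for every $t\in J$.*
3. *$u^*_t=1$ for $t\in J$, and $u^*_t=u_t$ for $t\in T\setminus J$.*

*Proof.* (1) The first assertion follows from (5.2). Apart from $ij$, only edges $kj$ with $k\prec i$ and $u_{ki}\ne0$ can change label. For such $k$, the edge $ki$ stays dirty, and its label is smaller than either possible label of $kj$. After the first merge, $ki$ and $kj$ join the same blocks. So $kj$ is never chosen.

(2) Let $t_1=ij$, and suppose $jk\in J$. After the first merge, $ik$ and $jk$ join the same blocks. The label of $ik$ is at most $\kappa(ik)<\kappa(jk)$, which contradicts the choice of $jk$.

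(3) For $kj\in T$ we have $(uE_J)_{kj}=\sum_{i:\,ij\in J}u_{ki}$. Suppose a term with $i\ne k$ is nonzero. Then $ki$ is dirty and has a smaller label than both $kj$ and $ij$. When the later of these two tree edges is chosen, $ki$ joins the same two blocks. This is a contradiction. ∎

### The ears

Define the index $e(F)$ to be the triple (class, $u^*$, $T$). Assign to $F$ the flag $(\varepsilon;t_1,\dots,t_{m-1})$ of $[0,1]^T$, where $\varepsilon_t=0$ exactly for $t\in J$. Weight this cube as in Section 3, using $\lambda_0$ and $\lambda_1$. Then $F$ and its flag have the same descents.

The index and the flag determine $F$, because $u=u^*(1+E_J)^{-1}$. Let $U_e$ be the set of flags of the chains with index $e$.

*The set $U_e$ is an upper set.* We show that each up-flip is realized by changing only the element of that color in $F$, without changing the index.

For color 1, the edge $t_1$ is clean. Replace $u$ by $u(1+E_{t_1})$. By Lemma 5.2(1), the $t_k$ are unchanged and $J$ loses $t_1$. By Lemma 5.2(2), $u^*$ is unchanged.

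For color $k\ge2$, the labels of $t_{k-1},t_k$ increase. Merge along $t_k$ before merging along $t_{k-1}$. The edges now competing with $t_k$ competed with it before. The edge $t_{k-1}$ has the least label in the whole rank-two interval. So the two edges are simply exchanged.

*The map.* Two flags of $U_e$ through a face $y$ lead to the same flag by up-flips fixing $y$, by Lemma 2.1(1). So their chains have the same element of that color. Call it $\varphi_e(y)$. This defines a color-preserving simplicial map on $\langle U_e\rangle$.

To prove injectivity, suppose
$$x\big(u^*(1+E_J)^{-1},\pi_B\big)=x\big(u^*(1+E_{J'})^{-1},\pi_{B'}\big).$$
Here $B,B'\subseteq T$ are the sets of free coordinates of two faces, and $\pi_B$ is the partition into components of the forest $B$. By (5.2), $B=B'$ and $1+E_{J'}=g(1+E_J)$ for a block diagonal $g\in N$. The off-diagonal blocks give
$$E_{J'\setminus B}=gE_{J\setminus B}.$$
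At most one edge of $T$ joins two given blocks of $\pi_B$, and the diagonal blocks of $g$ are invertible. Hence $J\setminus B=J'\setminus B$, and the two faces coincide.

### The order of the ears

Order $R$ linearly with $0$ first and $1$ second. Order $N$ lexicographically, reading the entries by decreasing $\kappa$. Order the indices by $h$, then by class (arbitrarily), then by $u^*$, and then by $\sum_{t\in T}\kappa(t)$, breaking ties arbitrarily. We use the following observation.

**(5.3)** The matrix $u\cdot CE_t$ has entry $C$ at $t$ and vanishes at all edges with larger $\kappa$.

Let $k$ be a descent of $F$. Let $F'$ be the unique maximal chain that agrees with $F$ outside color $k$ and has an ascent at $k$. We claim that $e(F')\le e(F)$.

*Case 1: $k=1$, and $t_1=ij$ with $i\not\prec j$.* Then $h$ decreases, by (5.1).

*Case 2: $k=1$, and $t=t_1=ij$ with $i\prec j$ and $C=u_t\neq0$.* By Lemma 5.2(1), $F'$ has $u'=u(1-CE_t)$, the same tree, and $J'=J\cup\{t\}$. By Lemma 5.2(2),
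$$u'^*=u^*+u\,(1-C)E_t .$$
If $C=1$, the index is unchanged. Otherwise, by (5.3) and Lemma 5.2(3), the first entry to change is at $t$, where $C$ becomes $1$. So $u^*$ decreases.

*Case 3: $k\ge2$.* Here $u$ is unchanged. Write $(t_{k-1},t_k)=(\beta,\alpha)$. The least edge of the rank-two interval occurs on every maximal chain of it, so this edge is $\alpha$. Thus $F'$ has edges $(\alpha,\beta')$ in these places, and the label of $\beta'$ is at most that of $\beta$. If $\beta'=\beta$, the index is unchanged. Otherwise there are two possibilities.

- If $\beta$ is dirty, then $\beta'$ is dirty and $\kappa(\beta')<\kappa(\beta)$. So $u^*$ is unchanged and $\sum_T\kappa$ decreases.
- If $\beta$ is clean, then $u'^*$ is $u^*-uE_\beta$, plus $uE_{\beta'}$ if $\beta'$ is clean. In the latter case $\kappa(\beta')<\kappa(\beta)$. By (5.3) and Lemma 5.2(3), the first entry to change is at $\beta$, where $1$ becomes $0$.

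This proves the claim.

Each step $F\mapsto F'$ strictly decreases the triple $(h,u,(\ell_1,\dots,\ell_{m-1}))$ lexicographically. So, starting from any $F\supseteq\rho$, repeated steps at descents outside $\operatorname{col}\rho$ end at $\rho^-$. Hence $e(\rho^-)\le e(F)$, and Lemma 2.3 proves (b).

### Colored graphs

For (c), use a single class, let $\prec$ be the usual order on $[m]$, and put $R=\mathbb Z/q$. Write the atoms as $u=1+A$ with $A$ strictly upper triangular. Declare every product of two strictly upper triangular matrices to be zero.

Then (5.2) is the definition of the poset. Multiplication by $1+CE_t$ changes only the entry at $t$, so Lemmas 5.1 and 5.2 and statement (5.3) are immediate. The construction and ordering of the ears apply unchanged, and Case 1 does not occur. ∎

## 6. Proof of Theorem A(d)

A relatively complemented group $G$ is supersolvable [Sc, §3.3]. Fix a chief series $G=N_1>\dots>N_{r+1}=1$ with prime indices $p_i=[N_i:N_{i+1}]$. For a coset $x=Hg$, put
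$$J(x)=J(H)=\{i: H\cap N_i\le N_{i+1}\}.$$
Then $[G:H]=\prod_{i\in J(x)}p_i$. So $z\subseteq x$ implies $J(z)\supseteq J(x)$, with equality only if $z=x$.

Let $\mathcal H_i$ be the set of cosets with $J=\{i\}$. These are the cosets of the subgroups $B$ with $B\cap N_i=N_{i+1}$ and $BN_i=G$.

**Lemma 6.1** (compare [Wo, §4]).

1. *If $h_i\in\mathcal H_i$ for $i\in S$, then $\bigcap_{i\in S}h_i$ is a coset with $J=S$.*
2. *If $i\in J(x)$, then some member of $\mathcal H_i$ contains $x$.*
3. *If $z\subsetneq x$ and $i=\min(J(z)\setminus J(x))$, then $x\cap h$ is the same for all $h\in\mathcal H_i$ containing $z$.*

*Proof.* (1) Intersect in increasing order of $i$. The intersection preceding $h_i=Bg$ is a coset of a subgroup $K\ge N_i$, so $KB=G$. The next intersection is therefore nonempty, and its index is $p_i[G:K]$. The final intersection has $J\supseteq S$, and the index formula forces equality.

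(2) Let $x=Hg$, and let $B$ be a complement of $HN_i$ in the interval $[HN_{i+1},G]$. Then $BN_i=G$ and $B\cap N_i=HN_{i+1}\cap N_i=N_{i+1}$. Take $Bg$.

(3) Write $z=Hg$, $x=Kg$ and $h=Bg$. The subgroup $L=H(K\cap N_{i+1})$ lies in $K\cap B$. We have $J(L)\subseteq J(H)$, and $J(L)$ agrees with $J(K)$ above $i$. So $J(L)\subseteq J(K)\cup\{i\}\subseteq J(K\cap B)$. Hence $K\cap B=L$, which does not depend on $h$. ∎

By (1) and (2), $x=\bigcap_{i\in J(x)}h_i$ for any choice of $h_i\in\mathcal H_i$ containing $x$. Also $x$ has rank $r+1-|J(x)|$.

List each $\mathcal H_i$ as $h_i^0,h_i^1,\dots$, with $h_i^0$ and $h_i^1$ disjoint. For a chain $\rho$, let $c_i(\rho)$ be the least $c$ such that $h_i^c$ contains the largest $z\in\rho$ with $i\in J(z)$. If there is no such $z$, put $c_i(\rho)=0$. If $F\supseteq\rho$, then $c(F)\ge c(\rho)$ coordinatewise.

Let $F$ be the maximal chain $x_0\subset\dots\subset x_{r-1}$, where $x_0$ is a singleton, and put $x_r=G$ and $c=c(F)$. Define $t_k$ by $J(x_{k-1})\setminus J(x_k)=\{t_k\}$. Give $F$ the index $e=(\max(c_i,1))_i$, and order the indices lexicographically.

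Assign to $F$ the flag $(\varepsilon;t_1,\dots,t_r)$ of $[0,1]^r$, where $\varepsilon_i=\min(c_i,1)$. Use the labels $\lambda_0(i)=i$ and $\lambda_1(i)=-i$. Let $U_e$ be the set of flags of the chains with index $e$.

*The map.* Send a face of the cube to $\bigcap h_i^{\varepsilon_ie_i}$, taken over its fixed coordinates. This map $\varphi_e$ sends the flag of $F$ to $F$. It is injective on $\langle U_e\rangle$. Indeed, $J$ recovers the set of fixed coordinates. If $e_i>1$, then $\varepsilon_i=1$. If $e_i=1$, then disjointness of $h_i^0$ and $h_i^1$ recovers $\varepsilon_i$.

*The set $U_e$ is an upper set.* For an ascent of color 1 we have $c_i=0$, where $i=t_1$. Replacing $x_0$ by $x_1\cap h_i^1$ changes $c_i$ to 1 and realizes the flip.

For an ascent of color $k+1\geq2$, put $j=t_k$ and $i=t_{k+1}$. Then $c_i=0$ or $i<j$. Replace $x_k$ by $x_k'=x_{k+1}\cap h_j^{c_j}$. The number $c_j$ is unchanged, because $x_{k-1}\subseteq x_k'\subseteq h_j^{c_j}$. The number $c_i$ is clearly unchanged if it is 0. If $i<j$, Lemma 6.1(3) shows that every member of $\mathcal H_i$ containing $x_{k-1}$ contains $x_k$, so again $c_i$ is unchanged. This realizes the flip.

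*The hypotheses of Lemma 2.3.* Suppose $F\supseteq\rho$ has all its descents in $\operatorname{col}\rho$, and let $i=t_k$ have $c_i(F)>0$. The label of $i$ is negative, while all labels below the least element of $\rho\cup\{G\}$ are positive. So there is a largest $z\in\rho$ with $i\in J(z)$.

The labels from $z$ to $x_k$ increase and end at $-i$. Thus $i=\min(J(z)\setminus J(x_k))$, and Lemma 6.1(3) gives $c_i(F)=c_i(\rho)$. Hence $c(F)=c(\rho)$. Together with the increasing order in each gap, this determines $F$.

Conversely, label the indices according to $c(\rho)$, order them increasingly in each gap of $\rho$, and take the corresponding intersections of the $h_i^{c_i(\rho)}$. This gives a maximal chain $F\supseteq\rho$ with $c(F)\le c(\rho)$. So $c(F)=c(\rho)$, and the descents of $F$ lie in $\operatorname{col}\rho$.

Thus $\rho^-$ exists, is unique, and satisfies $c(\rho^-)\le c(F)$ for all $F\supseteq\rho$. Lemma 2.3 applies. This completes the proof of Theorem A. ∎

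## 7. Proof of Theorem B

Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $C$ be a 4-cycle with vertices $p_0,\dots,p_3$, and let $H$ be the hexagon $m_1c_2m_3c_1m_2c_3$. The join $C*H$ is the boundary of a simplicial 4-polytope.

Put $D_i=C*m_i$ and $\Theta=D_1\cup D_2\cup D_3$. The stars $Z_i=c_i*(D_j\cup D_k)$ cover the sphere, and $Z_i\cap Z_j=D_k$. Let $\gamma\subset\Theta$ be the path
$$p_0\,m_1\,p_1\,m_2\,p_2\,m_3\,p_3 .$$
It meets each disc $D_k$ in a properly embedded arc and two further points. So each $D_k\setminus\gamma$ is disconnected.

**Cutting the sphere into four balls.** Subdivide $\Theta$ barycentrically, by stellar subdivisions of the sphere. Now $\gamma$ is an induced subcomplex. Let $f$ be the simplexwise linear function that is 0 on the vertices of $\gamma$ and 1 on all other vertices.

Next, stellarly subdivide at its midpoint each edge whose ends have values 0 and 1. Do the edges in $\Theta$ first, and then the edges containing some $c_i$. The sphere remains polytopal, and
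$$N=f^{-1}[0,\tfrac12],\qquad B=f^{-1}[\tfrac12,1]$$
are now subcomplexes. The set $N$ is a regular neighborhood of an arc, so $N$ and its closed complement $B$ are PL 3-balls [RS, Chapter 3].

After the subdivisions inside $\Theta$, every tetrahedron contains some $c_i$. Each later subdivision preserves the property that every tetrahedron contains some $c_i$ or a vertex of $\gamma$. So every tetrahedron of $B$ contains exactly one $c_i$.

The star $A_i$ of $c_i$ is therefore $Z_i\cap B$. It follows that $A_i\cap A_j=D_k\cap B$. This is a deformation retract of $D_k\setminus\gamma$, so it is disconnected.

Let $Y=\partial A_1\cup\partial A_2\cup\partial A_3$. This is $B$ with the vertices $c_i$ deleted, and it contains $\partial B=\partial N$.

**The poset.** Let $P$ consist of the nonempty faces of $Y$, five coatoms $c_1,c_2,c_3,n,n'$, and $\hat0,\hat1$. Place $c_i$ above the faces of $\partial A_i$, and place $n$ and $n'$ above the faces of $\partial N$. Then $P$ is graded of rank 5. Writing sd for barycentric subdivision, its order complex is the union of
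$$\Delta_1=\operatorname{sd}(\partial N)*\{n,n'\}\qquad\text{and}\qquad\Delta_2=\bigcup_i c_i*\operatorname{sd}(\partial A_i).$$

The complex $\Delta_1$ is the suspension of a 2-sphere, so it is polytopal by Steinitz's theorem. The complex $\Delta_2$ is the ball $B$ after stellar subdivisions at the faces of $Y$, so it is a subcomplex of a polytopal sphere. Their intersection is $\operatorname{sd}(\partial N)=\partial\Delta_2$. Hence $P$ has a ced.

**The rank selection.** Deleting the coatoms leaves the order complex $\operatorname{sd}Y$. Suppose it has a ced. Since $Y$ is not a sphere, there is a second ear. Its boundary cuts the first sphere into two discs. So $Y$ contains three distinct 2-spheres whose mod 2 fundamental cycles sum to zero.

Every mod 2 two-cycle in $Y$ bounds a union of the four balls $A_1,A_2,A_3,N$. So the nonzero cycles are the four boundaries of these balls and the three cycles $\partial A_i+\partial A_j$. Any three of the first four sum to the fourth. Hence one of our three spheres is the support of some $\partial A_i+\partial A_j$.

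That support is $K\cap K'$, where $K=A_i\cup A_j$ and $K'=A_k\cup N$. Since $A_i\cap A_j$ is disconnected, Mayer–Vietoris gives $H_1(K)\ne0$. Since $K\cup K'=S^3$, it also gives
$$H_1(K\cap K')\cong H_1(K)\oplus H_1(K')\neq0 .$$
So the support is not a sphere, a contradiction.

**Minimality.** A poset with a ced is doubly Cohen–Macaulay [Sw], and so are its rank selections [Ba]. In rank at most 4, every proper nonempty rank selection is therefore a 2-connected graph or a set of at least two points. The former has a ced by Whitney's ear theorem, and the latter has one trivially. ∎

## References

- [AF] C. A. Athanasiadis and L. Ferroni, *A convex ear decomposition of the augmented Bergman complex of a matroid*, arXiv:2410.08812.
- [Ba] K. Baclawski, *Cohen–Macaulay connectivity and geometric lattices*, European J. Combin. 3 (1982).
- [Bj] A. Björner, *Shellable and Cohen–Macaulay partially ordered sets*, Trans. Amer. Math. Soc. 260 (1980).
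- [Ch] M. K. Chari, *Two decompositions in topological combinatorics with applications to matroid complexes*, Trans. Amer. Math. Soc. 349 (1997).
- [CFL] B. Coron, L. Ferroni and S. Li, *Structural properties of nested set complexes*, arXiv:2601.05188.
- [DK] G. Danaraj and V. Klee, *Shellings of spheres and polytopes*, Duke Math. J. 41 (1974).
- [ER] P. H. Edelman and V. Reiner, *H-shellings and h-complexes*, Adv. Math. 106 (1994).
- [ES] G. Ewald and G. C. Shephard, *Stellar subdivisions of boundary complexes of convex polytopes*, Math. Ann. 210 (1974).
- [NS] K. Nyman and E. Swartz, *Inequalities for the h-vectors and flag h-vectors of geometric lattices*, Discrete Comput. Geom. 32 (2004).
- [Pf] J. Pfeifle, *Positive Plücker tree certificates for non-realizability*, Experimental Mathematics.
- [RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
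- [Sa] B. E. Sagan, *Shellability of exponential structures*, Order 3 (1986).
- [Sc] R. Schmidt, *Subgroup Lattices of Groups*, de Gruyter, 1994.
- [S1] J. Schweig, *A convex-ear decomposition for rank-selected subposets of supersolvable lattices*, SIAM J. Discrete Math. 23 (2009).
- [S2] J. Schweig, *Convex-ear decompositions and the flag h-vector*, Electron. J. Combin. 18 (2011).
- [St] R. P. Stanley, *Exponential structures*, Stud. Appl. Math. 59 (1978).
- [Sw] E. Swartz, *g-elements, finite buildings and higher Cohen–Macaulay connectivity*, J. Combin. Theory Ser. A 113 (2006).
- [Wa] M. L. Wachs, *A basis for the homology of the d-divisible partition lattice*, Adv. Math. 117 (1996).
- [We] V. Welker, *Direct sum decompositions of matroids and exponential structures*, J. Combin. Theory Ser. B 63 (1995).
- [Wo] R. Woodroofe, *Cubical convex ear decompositions*, Electron. J. Combin. 16(2) (2009), R17; arXiv:0709.2793.
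- [Zh] H. Zheng, *Ear decomposition and balanced neighborly simplicial manifolds*, arXiv:1612.03512.
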